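\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\tl}{\tilde}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\bm\lambda}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}

\begin{document}

\title[XXX populations and Sylvester's identity]{Populations of the $\gl_{m|n}$ XXX Bethe ansatz equation\\ and Sylvester's identity}
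\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lu, and Mukhin identified a population of solutions of the $\gl_{m|n}$ XXX Bethe ansatz equation with a variety of superflags and with the set of complete factorizations of a rational difference operator. We give a short self-contained proof of their theorem. Its main point is that certain normalized discrete Wronskians are polynomials. We obtain this by applying Sylvester's identity in the even and in the odd direction, which produces two coprime denominators. The proof needs no condition on the Bethe roots other than genericity of the initial solution.

\medskip
\noindent{\bf Keywords:} Bethe ansatz, superflags, discrete Wronskians, Young diagrams.
\end{abstract}

\maketitle

\section{Introduction}
Solutions of Bethe ansatz equations come in families called populations. Mukhin and Varchenko proved that for $\gl_m$ a population is a flag variety, both in the Gaudin model \cite{MV1} and in the XXX model \cite{MV2}. The supersymmetric Gaudin model was treated by Huang, Mukhin, Vicedo, and Young \cite{HMVY}, and the supersymmetric XXX model by Huang, Lu, and Mukhin \cite{HLM}. The purpose of this paper is to simplify the proof of the main result of the last work, \cite[Theorem 6.7]{HLM}.

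\medskip

We recall the result. Consider polynomial $\gl_{m|n}$ weights, at least one of them typical, placed at points which are distinct modulo $h\Z$. A generic solution of the Bethe ansatz equation defines a ratio $\cR=\cD_{\bar0}\cD_{\bar1}^{-1}$ of difference operators and a superspace $W=\ker\cD_{\bar0}\oplus\ker\cD_{\bar1}$. Then the population of the solution, the full superflags in $W$, and the complete factorizations of $\cR$ are in natural bijection, see Theorem \ref{thm main}.

The difficulty is to show that the normalized Wronskian $y_{a,b}$ of $a$ even and $b$ odd vectors of $W$ is a polynomial. The proof in \cite{HLM} starts from the even theory of \cite{MV2}. It finds the discrete exponents of the two kernels, computes the dominant of their union in three cases, compares the answer with auxiliary polynomials $\pi_{a,b}$, and treats the roots of the odd polynomial $y_m$ by a separate argument. It assumes that these roots are distinct from each other and from the evaluation points modulo $h\Z$. A shorter argument by repeated reproduction is sketched in \cite[Remark 6.10]{HLM}. That argument needs generic sequences of polynomials along the way, and these may not exist, see Section \ref{sec example}.

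\medskip

Our argument is the following. The $\gl_2$ reproduction procedure shows that $y_{a,0}$, $y_{0,b}$, and $y_{1,1}$ are polynomials, and an induction gives $y_{a,1}$ and $y_{1,b}$. Sylvester's identity then expresses $y_{a,b}$ in two ways, through the functions $y_{1,b}$ and through the functions $y_{a,1}$. Near each evaluation point, the denominators of the two expressions have their roots on opposite sides of a point determined by the Young diagram. So they are coprime, and $y_{a,b}$ has no poles, see Proposition \ref{prop poly}.

Exponents and dominants are not used, and both assumptions on $y_m$ disappear. We also do without minimal fractional factorizations, and we never have to check that an odd reproduction preserves the Bethe ansatz equation or the operator $\cR$. These properties come out as consequences. The even case is proved along the way, so that we rely only on linear algebra, Gauss's lemma, and the fact that images of projective varieties are closed.

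\medskip

Several ingredients are known. Lemma \ref{lem repro} and the idea of moving a solution by generic even reproductions come from \cite{MV2}. The exchange of two factors in Proposition \ref{prop factor} is \cite[Lemma 2.2]{HLM}. Absorbing the weights into the polynomials, as in Section \ref{sec Q}, is standard in the theory of $QQ$-relations, see \cite{KSZ} and \cite[Appendix C]{KLV}. So is the view of even and odd relations as one determinant identity, see e.g. \cite{FLMS}. Marboe and Volin \cite{MaV} place $Q$-functions at the vertices of a Young diagram. They prove a polynomiality lemma for vector representations, in which polynomiality at all vertices is a hypothesis. Comparing coprime denominators is familiar from the Laurent phenomenon \cite{FZ}. We have not found in the literature the use of the two Sylvester expansions made here.

\medskip

Section \ref{sec oper} contains the linear algebra of Wronskians and factorizations. In Section \ref{sec bae} we set up the Bethe ansatz equation and the reproduction procedure. Section \ref{sec pop} contains the theorem, its proof, and an example.

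\section{Difference operators and superflags}\label{sec oper}
We fix $h\in\C^\times$ and $m,n\gge1$, and put $N=m+n$. (If $mn=0$, the same proof works once everything involving both parities is left out.)

\subsection{Parity sequences}
A \emph{parity sequence} is a sequence $\bm s=(s_1,\dots,s_N)$ with $m$ entries $1$ and $n$ entries $-1$. We write $\bm s_0=(1,\dots,1,-1,\dots,-1)$, and $\bm s^{[i]}$ for $\bm s$ with $s_i$ and $s_{i+1}$ exchanged. The numbers
\[
a_i=\#\{j>i\mid s_j=1\},\qquad b_i=\#\{j\lle i\mid s_j=-1\},\qquad i=0,\dots,N,
\]
form a lattice path from $(m,0)$ to $(0,n)$. Step $i$ lowers $a$ by one if $s_i=1$ and raises $b$ by one if $s_i=-1$.

\subsection{Discrete Wronskians}
Let $\bK=\C(x)$. For $f\in\bK$ put $f[j]=f(x-jh)$ and $\ln'f=f/f[1]$. A periodic rational function is constant, so $\ln'f$ determines $f$ up to a constant factor. Difference operators are elements of $\bK[\tau]$, where $\tau f=f[1]\tau$. We invert only operators with constant term $1$, and we expand their inverses as power series in $\tau$. Kernels are taken in $\bK$.

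The \emph{discrete Wronskian} $\Wr(g_1,\dots,g_k)=\det(g_j[i-1])_{i,j=1}^k$ is non-zero exactly when $g_1,\dots,g_k\in\bK$ are linearly independent over $\C$. Hence the kernel of a non-zero operator of order $k$ has dimension at most $k$. If $E\subset\bK$ is a subspace with basis $\bm g=(g_1,\dots,g_k)$, then
\[
D_E\,w=\Wr(w,\bm g)/\Wr(\bm g)[1]
\]
defines the only operator of order at most $k$ with constant term $1$ which annihilates $E$. Its kernel is $E$. By uniqueness,
\begin{equation}\label{eq step}
D_{E\oplus\C w}=\big(1-\ln'(D_Ew)\,\tau\big)D_E .
\end{equation}

Given a non-zero $q\in\bK$, we normalize Wronskians by
\[
Q(g_1,\dots,g_k)=q[k]\,\Wr(g_1,\dots,g_k)[1],\qquad Q(\varnothing)=q .
\]
Then $D_Ew=Q(w,\bm g)[-1]/Q(\bm g)$. We write $Q(E)$ for $Q(\bm g)$ when constant factors do not matter. The following is Sylvester's classical identity.

\begin{lem}\label{lem sylv}
For any list $\bm g$ in $\bK$ and any $w_1,\dots,w_l\in\bK$, $l\gge1$, we have
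\[
\Wr\big(Q(w_1,\bm g),\dots,Q(w_l,\bm g)\big)=Q(w_1,\dots,w_l,\bm g)\prod_{j=1}^{l-1}Q(\bm g)[j].
\]
\end{lem}
\begin{proof}
If $\bm g$ is linearly dependent, both sides vanish. Otherwise let $E$ be its span. In the matrix of $\Wr(w_1,\dots,w_l,\bm g)$, for $i=1,\dots,l$ in turn, add to row $i$ the combination of later rows prescribed by $\tau^{i-1}D_E$. The matrix becomes block triangular, and we get
\[
\Wr(w_1,\dots,w_l,\bm g)=\Wr(D_Ew_1,\dots,D_Ew_l)\,\Wr(\bm g)[l].
\]
It remains to substitute $D_Ew_j=Q(w_j,\bm g)[-1]/Q(\bm g)$.
\end{proof}

\subsection{Superflags and complete factorizations}
Let $V,U\subset\bK$ be subspaces of dimensions $m,n$ with $V\cap U=0$. Consider the superspace $W=V\oplus U$ with even part $V$, and the operator $\cR=D_VD_U^{-1}$.

A \emph{full superflag} in $W$ is a full flag generated by a homogeneous basis. It amounts to a parity sequence $\bm s$ together with full flags $V_1\subset\dots\subset V_m$ in $V$ and $U_1\subset\dots\subset U_n$ in $U$. We label the set $\sF^{\bm s}(W)$ of superflags of parity $\bm s$ by these pairs of flags. In the formulas of \cite{HLM}, $V_a$ and $U_b$ are the spans of $v_1,\dots,v_a$ and $u_1,\dots,u_b$. A \emph{complete factorization} of parity $\bm s$ is an expression $\cR=d_1^{s_1}\cdots d_N^{s_N}$ with $d_i=1-f_i\tau$, $f_i\in\bK$.

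For $\sF\in\sF^{\bm s}(W)$ put $E_i=V_{a_i}\oplus U_{b_i}$, so that $E_0=V$ and $E_N=U$. One of the spaces $E_{i-1},E_i$ is a hyperplane in the other. Therefore \eqref{eq step} gives, for any choice of $q$,
\begin{equation}\label{eq flag f}
D_{E_{i-1}}D_{E_i}^{-1}=(1-f_i\tau)^{s_i},\qquad f_i=\frac{Q(E_{i-1})[-s_i]\;Q(E_i)[s_i]}{Q(E_{i-1})\,Q(E_i)} .
\end{equation}
The product of these operators telescopes to $\cR$. We denote the resulting complete factorization by $\varpi^{\bm s}(\sF)$. It is the one defined in \cite[Section 2.3]{HLM}.

\begin{prop}\label{prop factor}
The map $\varpi^{\bm s}$ is a bijection from $\sF^{\bm s}(W)$ to the set of complete factorizations of $\cR$ of parity $\bm s$.
\end{prop}
\begin{proof}
The partial products $D_VD_{E_i}^{-1}$ determine the spaces $E_i$, and hence $V_{a_i}=E_i\cap V$ and $U_{b_i}=E_i\cap U$. So $\varpi^{\bm s}$ is injective. We prove surjectivity by induction on the number of pairs $i<j$ with $s_i>s_j$.

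If there are none, a complete factorization reads $d_n\cdots d_1D_V=d_{n+1}\cdots d_ND_U$. This operator annihilates both $V$ and $U$, so it is $D_W$. Since $\dim\ker(D'D'')\lle\dim\ker D'+\dim\ker D''$, the kernels of its right factors $d_i\cdots d_1D_V$, $i\lle n$, and $d_{i+1}\cdots d_ND_U$, $i\gge n$, have the largest possible dimensions. They form a chain $V=E_0\subset\dots\subset E_n=W\supset\dots\supset E_N=U$, which gives the required superflag.

Otherwise, choose $i$ with $(s_i,s_{i+1})=(1,-1)$. Put $\theta=\ln'(f_i-f_{i+1})$, or $\theta=0$ if $f_i=f_{i+1}$. Multiplying out, we see that
\[
d_id_{i+1}^{-1}=(1-\theta f_{i+1}[1]\tau)^{-1}(1-\theta f_i[1]\tau).
\]
This gives a factorization of parity $\bm s^{[i]}$, which by induction comes from a pair of flags. With parity $\bm s$, the same pair gives a factorization which agrees with ours outside positions $i,i+1$. So the two factorizations share the product
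\[
d_id_{i+1}^{-1}=1+(f_{i+1}-f_i)\,\tau+(f_{i+1}-f_i)f_{i+1}[1]\,\tau^2+\dots .
\]
This product is $D_{E_{i-1}}D_{E_{i+1}}^{-1}\ne1$. Therefore it determines $f_i$ and $f_{i+1}$.
\end{proof}

\section{Bethe ansatz equation and reproduction procedure}\label{sec bae}
The definitions in this section are those of \cite{HLM}, apart from the polynomials $\Psi_{a,b}$.

\subsection{Weights and Young diagrams}
Fix $z_1,\dots,z_p\in\C$ which are distinct modulo $h\Z$, and a sequence $\bla$ of $p$ polynomial $\gl_{m|n}$ weights. The weights are given by Young diagrams $\mu^{(1)},\dots,\mu^{(p)}$ with $\mu^{(k)}_{m+1}\lle n$. The sequence $\bla$ is \emph{typical} if $\mu^{(k)}_m\gge n$ for some $k$.

Let $\mu^{(k)}_{a,b}$ be the Young diagram left after erasing the first $m-a$ rows and the first $b$ columns of $\mu^{(k)}$. Numbering its rows $r$ and columns $c$ from $1$, we set
\[
\Psi_{a,b}=\prod_{k=1}^p\ \prod_{(r,c)\in\mu^{(k)}_{a,b}}\big(x-z_k+(c-r)h\big),\qquad 0\lle a\lle m,\quad 0\lle b\lle n.
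\]

Fix $\bm s$. Step $i$ of its path erases the first row of the current diagram if $s_i=1$, and the first column if $s_i=-1$. The number $\la_i^{(k)}$ of erased boxes is the $i$-th coordinate of the $k$-th highest weight with respect to $\bm s$, see \cite[Section 2.3]{HMVY}. Put
\[
T_i=\prod_{k=1}^p\prod_{j=1}^{\la_i^{(k)}}(x-z_k+s_ijh),\qquad
\frac{\varphi_i}{\psi_i}=\prod_{k=1}^p\frac{x-z_k+s_i\la_i^{(k)}h}{x-z_k+s_{i+1}\la_{i+1}^{(k)}h},
\]
where $\varphi_i,\psi_i$ are coprime monic polynomials. Note that $T_iT_{i+1}^{-s_is_{i+1}}$ is a polynomial divisible by $\varphi_i$. We write $\Psi_i=\Psi_{a_i,b_i}$. A tilde over $\la$, $T$, or $\Psi$ refers to the parity sequence $\bm s^{[i]}$.

\begin{lem}\label{lem psi}
We have $T_i=\Psi_{i-1}[-s_i]/\Psi_i$. If $s_i\ne s_{i+1}$, then
\[
\varphi_i\,\Psi_i\tl\Psi_i[-s_i]=\Psi_{i-1}[-s_i]\Psi_{i+1},\qquad
\psi_i\,\Psi_i\tl\Psi_i[-s_i]=\Psi_{i-1}\Psi_{i+1}[-s_i].
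\]
\end{lem}
\begin{proof}
It is enough to treat one diagram. Step $i$ changes $c-r$ by $s_i$ for every remaining box. So in $\Psi_{i-1}[-s_i]$ the remaining boxes contribute $\Psi_i$, while the erased boxes contribute $T_i$.

Let $s_i\ne s_{i+1}$. If the diagram is empty before step $i$, there is nothing to prove. Otherwise, exchanging steps $i$ and $i+1$ transfers the corner box between the erased row and the erased column. Thus $\tl\la_i=\la_{i+1}+1$ and $\tl\la_{i+1}=\la_i-1$. It follows that $\varphi_i=T_i/\tl T_{i+1}$ and $\psi_i=(\tl T_i/T_{i+1})[-s_i]$, and we apply the first formula.
\end{proof}

\subsection{Bethe ansatz equation}
Let $\bm y=(y_1,\dots,y_{N-1})$ be a sequence of non-zero polynomials, each taken up to a constant factor, and let $y_0=y_N=1$. The sequence is \emph{generic} if for every $i$:
\begin{enumerate}
\item $y_i$ is coprime to $y_{i-1}$, $y_{i-1}[-s_i]$, $y_{i+1}[s_{i+1}]$, and $T_iT_{i+1}^{-s_is_{i+1}}$;
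\item if $s_i=s_{i+1}$, then $y_i$ has simple roots and is coprime to $y_i[1]$.
\end{enumerate}
Put
\[
A_i=\varphi_i\,y_{i-1}[-s_i]\,y_{i+1},\qquad B_i=\psi_i\,y_{i-1}\,y_{i+1}[s_{i+1}].
\]
The \emph{Bethe ansatz equation} (BAE) requires that the roots $t_1,t_2,\dots$ of each $y_i$ satisfy
\[
\frac{A_i(t_j)}{B_i(t_j)}\prod_{r\ne j}\frac{t_j-t_r-s_ih}{t_j-t_r+s_{i+1}h}=1 .
\]
If $s_i\ne s_{i+1}$, the product is omitted, and a root may be repeated only up to its multiplicity as a solution of $A_i/B_i=1$. If $\bm y$ is generic, then $y_i$ is coprime to $A_i$, and the BAE says exactly that for all $i$
\begin{equation}\label{eq bae}
y_i\ \text{ divides }\
\begin{cases}
A_i\,y_i[s_i]+B_i\,y_i[-s_i],&\text{if }s_i=s_{i+1},\\
A_i-B_i,&\text{if }s_i\ne s_{i+1}.
\end{cases}
\end{equation}

\subsection{Reproduction procedure}
The \emph{reproduction equation} in direction $i$ is
\begin{align}
y_i\,\tl y_i[-s_i]-\tl y_i\,y_i[-s_i]&=T_iT_{i+1}^{-1}\,y_{i-1}[-s_i]\,y_{i+1},&&\text{if }s_i=s_{i+1},\label{eq bos}\\
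y_i\,\tl y_i[-s_i]&=A_i-B_i,&&\text{if }s_i\ne s_{i+1}.\label{eq ferm}
\end{align}
Two rational solutions $\tl y_i$ of \eqref{eq bos} differ by a constant multiple of $y_i$. Whenever a non-zero polynomial $\tl y_i$ solves the equation, the pair $\big((y_1,\dots,\tl y_i,\dots,y_{N-1}),\bm s^{[i]}\big)$ is called a \emph{descendant} of $(\bm y,\bm s)$.

The \emph{population} $P$ of $(\bm y,\bm s)$ is the closure of the set of pairs obtained from it by taking descendants repeatedly. Its part of parity $\bm s'$ is denoted by $P^{\bm s'}\subset\bP(\C[x])^{N-1}$. As in \cite{MV2}, the intermediate sequences need not be generic. Section \ref{sec example} shows that this is necessary for the theorem to hold.

\begin{lem}\label{lem repro}
Let $\bm y$ be generic.
\begin{enumerate}
\item The sequence $\bm y$ solves the BAE if and only if the reproduction equation has a polynomial solution in every direction.
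\item Let $\bm y$ solve the BAE and let $s_i=s_{i+1}$. Then $y_i$ and $\tl y_i$ are coprime. Replacing $y_i$ by a member $\hat y$ of the pencil $\bP\langle y_i,\tl y_i\rangle$ gives a generic solution of the BAE, with finitely many exceptions.
\end{enumerate}
\end{lem}
\begin{proof}
For $s_i\ne s_{i+1}$, equation \eqref{eq ferm} restates \eqref{eq bae}. Let $s_i=s_{i+1}=\sigma$, write $y=y_i$, $\tl y=\tl y_i$, and denote the right side of \eqref{eq bos} by $H$. It is coprime to $y$.

(1) For $g=\tl y/y$, equation \eqref{eq bos} reads $g[-\sigma]-g=H/(y\,y[-\sigma])$. By partial fractions, it has a solution with $yg\in\C[x]$ if and only if the residues of the right side at $t$ and $t-\sigma h$ add up to zero for each root $t$ of $y$. This means that $Hy[\sigma]+H[\sigma]y[-\sigma]$ vanishes at $t$. Since $H[\sigma]/H=B_i/A_i$ and $H,A_i$ do not vanish at $t$, this is \eqref{eq bae}.

(2) A common root of $y$ and $\tl y$ would be a root of $H$. So they are coprime, and each point of $\C$ is a root of just one member of the pencil. A multiple root of $\hat y$ is a root of $y\tl y'-y'\tl y\ne0$, and a common root of $\hat y$ and $\hat y[-\sigma]$ is a root of $H$. Thus the new sequence is generic as soon as $\hat y$ has no roots in a certain finite set, which excludes finitely many $\hat y$.

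In direction $i$, equation \eqref{eq bos} for $\hat y$ is solved by another polynomial from the pencil. In directions $i\pm1$, condition \eqref{eq bae} says that $y_{i\pm1}$ divides $\alpha y+\beta y[\mp\sigma]$, with polynomials $\alpha,\beta$ not involving $y$. By \eqref{eq bos}, we have $y\,\hat y[\mp\sigma]\equiv\hat y\,y[\mp\sigma]$ modulo $y_{i\pm1}$. As $y$ is coprime to $y_{i\pm1}$, the same condition holds for $\hat y$. The other directions do not involve $y$.
\end{proof}

\subsection{Rational difference operator}\label{sec Q}
To a pair $(\bm y,\bm s)$ one associates the factorized operator
\[
\cR^{\bm s}(\bm y)=d_1^{s_1}\cdots d_N^{s_N},\qquad d_i=1-f_i\tau,\qquad f_i=\frac{T_i\,y_{i-1}[-s_i]\,y_i[s_i]}{T_i[s_i]\,y_{i-1}\,y_i}.
\]
Set $Q_i=\Psi_iy_i$ and $\tl Q_i=\tl\Psi_i\tl y_i$. By Lemma \ref{lem psi}, the weights then drop out of all formulas. We get
\begin{equation}\label{eq Qf}
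f_i=\frac{Q_{i-1}[-s_i]\,Q_i[s_i]}{Q_{i-1}\,Q_i},
\end{equation}
and equations \eqref{eq bos}, \eqref{eq ferm} become, respectively,
\begin{align}
Q_i\tl Q_i[-s_i]-\tl Q_iQ_i[-s_i]&=Q_{i-1}[-s_i]\,Q_{i+1},\label{eq Qbos}\\
Q_i\tl Q_i[-s_i]&=Q_{i-1}[-s_i]\,Q_{i+1}-Q_{i-1}\,Q_{i+1}[-s_i].\label{eq Qferm}
\end{align}

\section{Populations and superflag varieties}\label{sec pop}
From now on, $\bm y$ is a generic solution of the BAE of parity $\bm s_0$, and $P$ is its population.

\subsection{The two kernels}
We have $\cR^{\bm s_0}(\bm y)=\cD_{\bar0}\cD_{\bar1}^{-1}$, where $\cD_{\bar0}=d_1\cdots d_m$ and $\cD_{\bar1}=d_N\cdots d_{m+1}$. Put
\[
V_a^\circ=\ker(d_{m-a+1}\cdots d_m),\qquad U_b^\circ=\ker(d_{m+b}\cdots d_{m+1}),\qquad V=V_m^\circ,\qquad U=U_n^\circ .
\]

\begin{lem}\label{lem dim}
We have $\dim V^\circ_a=a$ and $\dim U^\circ_b=b$. In particular, $\cD_{\bar0}=D_V$ and $\cD_{\bar1}=D_U$.
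\end{lem}
\begin{proof}
We use induction on $a$, for all generic solutions at once. For $i\lle m$, the operator $d_i$ annihilates $g_i=Q_{i-1}[-1]/Q_i$ by \eqref{eq Qf}. This settles the case $a=1$.

Let $a\gge2$ and $i=m-a+1$. By Lemma \ref{lem repro}, some descendant in direction $i$ is a generic solution. We mark its data by tildes. Equation \eqref{eq Qbos} says that $d_{i+1}\tl g_{i+1}=g_i$. So $d_id_{i+1}$ annihilates the linearly independent functions $g_{i+1}$ and $\tl g_{i+1}$. By symmetry, so does $\tl d_i\tl d_{i+1}$. Hence $d_id_{i+1}=\tl d_i\tl d_{i+1}$, whereas $d_{i+1}\ne\tl d_{i+1}$. It follows that $V_a^\circ$ contains the kernels of the two different operators $d_{i+1}d_{i+2}\cdots d_m$ and $\tl d_{i+1}d_{i+2}\cdots d_m$. By induction these kernels have dimension $a-1$, so they determine the operators and are different. Thus $\dim V_a^\circ=a$.

The proof for $U_b^\circ$ is the same, with $g_i=Q_i[-1]/Q_{i-1}$ for $i>m$ and the relation $d_i\tl g_i=-g_{i+1}$ for $i=m+b-1$.
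\end{proof}

\subsection{Generating map}
We normalize Wronskians using $q=Q_m=\Psi_{0,0}\,y_m$. For $v_1,\dots,v_m\in V$ and $u_1,\dots,u_n\in U$, define
\begin{equation}\label{eq yab}
y_{a,b}=Q(v_1,\dots,v_a,u_1,\dots,u_b)/\Psi_{a,b},\qquad 0\lle a\lle m,\quad 0\lle b\lle n .
\end{equation}

\begin{rem}
These are the functions $y_{a,b}$ of \cite[Section 6.4]{HLM}, because, with $T_i$ taken for $\bm s_0$,
\[
\frac{\Psi_{0,0}[a+b]}{\Psi_{a,b}}=\pi_{a,b}\,\frac{T_{m+1}[a+b-1]\cdots T_{m+b}[a]}{T_m[a+b]\cdots T_{m-a+1}[b+1]} .
\]
Indeed, attach the factor $x-z_k+(c-r+m-a-b)h$ to the box $(r,c)$ of $\mu^{(k)}$. The left side is the product over $r>m$ divided by the product over $r>m-a$, $c>b$. On the right, the numerator is the product over $r>m$, $c\lle b$, the denominator is the product over $m-a<r\lle m$, and $\pi_{a,b}$ is the product over $m-a<r\lle m$, $c\lle b$.
\end{rem}

\begin{lem}\label{lem rel}
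Let $v_1,\dots,v_m$ and $u_1,\dots,u_n$ be bases of $V$ and $U$.
\begin{enumerate}
\item If they generate the flags $V_a^\circ$ and $U_b^\circ$, then $y_{a,0}=y_{m-a}$ and $y_{0,b}=y_{m+b}$ up to non-zero constants. In particular, $y_{m,0}$ and $y_{0,n}$ are non-zero constants for all bases.
\item For every $\bm s$, the functions $y_{a_j,b_j}$, put in place of $y_j$, satisfy the reproduction equation in each direction $i$, with the following $\tl y_i$, up to sign. If $s_i\ne s_{i+1}$, it is $y_{a,b}$ at the $i$-th vertex of the path of $\bm s^{[i]}$. If $s_i=s_{i+1}$, it is $y_{a_i,b_i}$ with $v_{a_i}$ replaced by $v_{a_i+1}$ (for $s_i=1$) or $u_{b_i}$ replaced by $u_{b_i+1}$ (for $s_i=-1$).
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{lem dim} and \eqref{eq step}, both $Q(V_a^\circ)[-1]/Q(V_{a-1}^\circ)$ and $Q_{m-a}[-1]/Q_{m-a+1}$ have $\ln'$ equal to $f_{m-a+1}$. Since $Q(\varnothing)=Q_m$, induction shows that $Q(V_a^\circ)$ is proportional to $Q_{m-a}$. Likewise $Q(U_b^\circ)$ is proportional to $Q_{m+b}$.

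(2) Up to order, the four lists of vectors involved are $\bm g$, $(w,\bm g)$, $(w',\bm g)$, and $(w,w',\bm g)$. The list $\bm g$ belongs to $Q_{i+1}$, $Q_{i-1}$, $Q_i$, or $\tl Q_i$ when $(s_i,s_{i+1})$ is $(1,1)$, $(-1,-1)$, $(1,-1)$, or $(-1,1)$, respectively. Lemma \ref{lem sylv} with $l=2$ gives
\[
Q(w,\bm g)\,Q(w',\bm g)[1]-Q(w,\bm g)[1]\,Q(w',\bm g)=Q(w,w',\bm g)\,Q(\bm g)[1].
\]
This identity, shifted by $[-1]$ when $s_i=1$, is \eqref{eq Qbos} or \eqref{eq Qferm}, up to the sign of $\tl Q_i$.
\end{proof}

\begin{prop}\label{prop poly}
All functions $y_{a,b}$ are polynomials. If $\bla$ is typical, then $V\cap U=0$.
\end{prop}

The proof is given in Section \ref{sec proof}. Let $\bla$ be typical and put $W=V\oplus U$. Evaluating \eqref{eq yab} on bases which generate the flags of a superflag, we get non-zero polynomials which depend only on the superflag, up to constant factors. This defines the \emph{generating map}
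\[
\beta^{\bm s}:\sF^{\bm s}(W)\to\bP(\C[x])^{N-1},\qquad \sF\mapsto(y_{a_1,b_1},\dots,y_{a_{N-1},b_{N-1}}).
\]

\begin{thm}\label{thm main}
Let $\bla$ be typical and let $\bm y$ be a generic solution of the BAE of parity $\bm s_0$. For every parity sequence $\bm s$, the map $\beta^{\bm s}$ is a bijection from $\sF^{\bm s}(W)$ onto $P^{\bm s}$, and the factorizations $\cR^{\bm s}(\beta^{\bm s}(\sF))$ and $\varpi^{\bm s}(\sF)$ coincide. Thus $P^{\bm s}$, $\sF^{\bm s}(W)$, and the set of complete factorizations of $\cR^{\bm s_0}(\bm y)$ of parity $\bm s$ are in natural bijection.
\end{thm}
\begin{proof}
For the sequence $\beta^{\bm s}(\sF)$ we have $Q_i=Q(E_i)$ up to constants, $0\lle i\lle N$. So the two factorizations coincide by \eqref{eq flag f} and \eqref{eq Qf}. By Proposition \ref{prop factor}, it remains only to find the image of $\beta^{\bm s}$.

Lemma \ref{lem rel}(2) and Proposition \ref{prop poly} give all descendants of $(\beta^{\bm s}(\sF),\bm s)$ in direction $i$. If $s_i\ne s_{i+1}$, there is exactly one. It corresponds to the same pair of flags with parity $\bm s^{[i]}$. If $s_i=s_{i+1}$, they correspond to all ways of changing the single subspace $V_{a_i}$ (for $s_i=1$) or $U_{b_i}$ (for $s_i=-1$).

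For $\bm s=\bm s_0$, moves of the second kind connect any two pairs of flags. Moves of the first kind connect any two parity sequences. By Lemma \ref{lem rel}(1), $\bm y$ lies in the image of $\beta^{\bm s_0}$. Hence the sequences of parity $\bm s$ obtained from $(\bm y,\bm s_0)$ are exactly those in the image of $\beta^{\bm s}$. This image is closed, since $\beta^{\bm s}$ is a morphism from a projective variety.
\end{proof}

In particular, $\cR^{\bm s}(\bm y')$ is the same operator for all $(\bm y',\bm s)\in P$. By Lemma \ref{lem repro}(1), every generic member of $P$ solves the BAE.

\subsection{Proof of Proposition \ref{prop poly}}\label{sec proof}
Treat the coordinates $\xi$ of $v_1,\dots,v_m\in V$ and $u_1,\dots,u_n\in U$ as variables, so that $y_{a,b}\in\C(x)[\xi]$. We have to show that $y_{a,b}\in\C[x,\xi]$. Call an element of $\C[x,\xi]$ \emph{primitive} if it is not divisible by $x-t$ for any $t\in\C$. Shifts and products of primitive elements are primitive. By Gauss's lemma, if $F\in\C(x)[\xi]$, $G$ is primitive, and $FG\in\C[x,\xi]$, then $F\in\C[x,\xi]$.

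\medskip
\noindent\emph{Step 1. The functions $y_{a,0}$, $y_{0,b}$, $y_{1,1}$ are polynomials, and $y_{a,0}$, $y_{0,b}$ are primitive for $a,b\gge1$.}

Let $X$ be the set of pairs of bases $\xi$ for which $(y_{m-1,0},\dots,y_{0,0},\dots,y_{0,n-1})$ is a generic solution of the BAE of parity $\bm s_0$. It is non-empty by Lemma \ref{lem rel}(1). Let $e_c$ be the operation of adding $c$ times a basis vector to an adjacent vector of the same basis. By Lemma \ref{lem rel}(2), it either preserves the sequence or moves one entry along its pencil. So, by Lemma \ref{lem repro}(2), if $\xi\in X$, then $e_c\xi\in X$ for all but finitely many $c$.

Consequently, if a polynomial $F(\xi)$ vanishes on $X$, then so does $F\circ e_c$ for every $c$. The same is true for rescalings of basis vectors. These operations generate $\mathrm{GL}_m\times\mathrm{GL}_n$, so $F=0$. Thus $X$ is Zariski dense.

On $X$, the functions $y_{a,0}$, $y_{0,b}$ are polynomials in $x$ by definition, and $y_{1,1}$ is a polynomial by Lemmas \ref{lem repro}(1) and \ref{lem rel}(2) in direction $m$. Being a polynomial in $x$ is a Zariski closed condition on $\xi$, so it holds for all $\xi$. Finally, $y_{m,0}$ and $y_{0,n}$ take non-zero constant values. Every other $y_{a,0}$ or $y_{0,b}$ with $a,b\gge1$ takes two coprime values, $y_i$ and $\tl y_i$ up to constants, by Lemmas \ref{lem repro}(2) and \ref{lem rel}. So all of them are primitive.

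\medskip
\noindent\emph{Step 2. The functions $y_{1,b}$ and $y_{a,1}$ are polynomials.}

By Lemma \ref{lem rel}(2), for $a,b\gge1$ there are $\varphi,\psi\in\C[x]$ such that
\[
\pm\,y_{a-1,b-1}\;y_{a,b}[-1]=\varphi\,y_{a,b-1}[-1]\,y_{a-1,b}-\psi\,y_{a,b-1}\,y_{a-1,b}[-1].
\]
If exactly one of $a,b$ equals $1$, then $y_{a-1,b-1}$ is primitive. The claim follows by induction on $a+b$, starting from $y_{1,1}$.

\medskip
\noindent\emph{Step 3. All functions $y_{a,b}$ are polynomials.}

Let $a,b\gge1$. Write $y_{1,b}(v)$ for $y_{1,b}$ with $v_1$ replaced by $v$, and $y_{a,1}(u)$ for $y_{a,1}$ with $u_1$ replaced by $u$. Lemma \ref{lem sylv}, applied with $\bm g=(u_1,\dots,u_b)$ and with $\bm g=(v_1,\dots,v_a)$, gives
\begin{align}
\Wr\big(y_{1,b}(v_1),\dots,y_{1,b}(v_a)\big)&=S\,y_{a,b}\prod_{j=1}^{a-1}y_{0,b}[j],
&S&=\frac{\Psi_{a,b}\prod_{j=1}^{a-1}\Psi_{0,b}[j]}{\prod_{j=0}^{a-1}\Psi_{1,b}[j]},\label{eq even}\\
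\Wr\big(y_{a,1}(u_1),\dots,y_{a,1}(u_b)\big)&=\pm S'\,y_{a,b}\prod_{j=1}^{b-1}y_{a,0}[j],
&S'&=\frac{\Psi_{a,b}\prod_{j=1}^{b-1}\Psi_{a,0}[j]}{\prod_{j=0}^{b-1}\Psi_{a,1}[j]}.\label{eq odd}
\end{align}
The left sides are polynomials by Step 2, and the products of $y$'s on the right are primitive by Step 1. Hence $Sy_{a,b}$ and $S'y_{a,b}$ lie in $\C[x,\xi]$. It suffices to show that $S$ and $S'$ are coprime polynomials.

Let $\rho_j^{(k)}$ be the number of boxes of $\mu^{(k)}$ in row $m+1-j$ to the right of column $b$. Let $\gamma_j^{(k)}$ be the number of boxes in column $j$ below row $m-a$. By Lemma \ref{lem psi},
\[
R_j:=\frac{\Psi_{j,b}[-1]}{\Psi_{j-1,b}}=\prod_{k=1}^p\prod_{c=1}^{\rho_j^{(k)}}(x-z_k+ch),\qquad
C_j:=\frac{\Psi_{a,j-1}[1]}{\Psi_{a,j}}=\prod_{k=1}^p\prod_{r=1}^{\gamma_j^{(k)}}(x-z_k-rh).
\]
Telescoping, we find
\[
S=\prod_{j=1}^a(R_j/R_1)[a+1-j],\qquad S'=\prod_{j=1}^b(C_1/C_j)[b-j].
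\]
These are polynomials, since $\rho^{(k)}_j$ weakly increases and $\gamma^{(k)}_j$ weakly decreases with $j$. All their roots lie in the disjoint sets $z_k+h\Z$. Fix $k$, drop it from $\rho$ and $\gamma$, and consider roots of the form $z_k+th$, $t\in\Z$.

A root of $S'$ has $t=b-j+r$ with $j\lle b$ and $r>\gamma_j\gge\gamma_b$. Thus $t>\gamma_b$.

A root of $S$ has $t=a+1-j-c$ with $1\lle c\lle\rho_j$. Then row $m+1-j$ reaches column $b$, and so do all rows above it. This gives $\gamma_b\gge a+1-j$. Thus $t<\gamma_b$.

Therefore $S$ and $S'$ are coprime.

\medskip
\noindent\emph{Step 4. If $\bla$ is typical, then $V\cap U=0$.}

Choose $k$ with $\mu_m^{(k)}\gge n$, and take the polynomials $T_i$ for $\bm s_0$. Identity \eqref{eq odd} and the description of the roots of $S'$ remain valid for $(a,b)=(0,n)$, where $y_{0,0}=y_m$. Evaluate this identity at $x=z_k$ on a basis $u_1,\dots,u_n$ of $U$. The right side is non-zero. Indeed, $S'(z_k)\ne0$ and $y_{0,n}$ is a non-zero constant, while $z_k-h,\dots,z_k-nh$ are roots of $T_m$ and hence, by genericity, are not roots of $y_m$.

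If $V\cap U\ne0$, we can take $u_1\in V$. Then, by Lemma \ref{lem psi},
\[
y_{0,1}(u_1)=\frac{\Psi_{1,0}}{\Psi_{0,1}}\,y_{1,0}(u_1)=T_m[1]\,T_{m+1}\,y_{1,0}(u_1).
\]
This polynomial vanishes at $z_k,z_k-h,\dots,z_k-(n-1)h$. So the determinant on the left side of \eqref{eq odd} has a zero column at $x=z_k$, a contradiction.\qed

\subsection{Example of a $\gl_{3|3}$ population}\label{sec example}
We show that a population may have no generic member of a given parity. This example is not used in the proof.

Let $m=n=3$, $p=4$, $h=1$, and $\mu^{(k)}=(3,3,3)$ for all $k$. These weights are typical. Let $z_1,\dots,z_4$ be the roots of
\[
Z(x)=(x+2)\,x\,(x-1)(x-3)+\omega,
\]
where $\omega$ is transcendental. The roots are transcendental. They are distinct modulo $\Z$, because the equations $Z'(x)=0$ and $Z(x+j)=Z(x)$, $j\in\Z\setminus\{0\}$, have only algebraic solutions.

The sequence $\bm y=(1,\dots,1)$ is a generic solution of the BAE of parity $\bm s_0$. Here $q=1$, the space $U$ consists of all polynomials of degree at most two, and $V=T\cdot U$ with $T=Z(x+1)Z(x+2)Z(x+3)$. We have
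\[
T(0)=T(-1)=T(-2)=T(-3)=\omega^2(\omega-8).
\]
So on $\{0,-1,-2,-3\}$ every function in $W$ agrees with a polynomial of degree at most two. Hence every Wronskian of four or more functions from $W$ vanishes at $0$, and $y_{a,b}(1)=0$ whenever $a+b\gge4$.

For $\bm s=(-1,-1,1,-1,1,1)$, the first two entries of $\beta^{\bm s}(\sF)$ are $y_{3,1}$ and $y_{3,2}$. They have a common root for every $\sF$. Thus no member of $P^{\bm s}$ is generic. The parity $(-1,-1,-1,1,1,1)$ can be reached only through $\bm s$. So it would not occur in the population at all if reproduction were allowed only from generic sequences.

\end{document}
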